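\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Risk}{\mathrm{Risk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\Large\bf The Minimax Error of Counterfactual Estimation\\ for Every Treatment Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper determines how accurately the average treatment effect on the treated (ATT) can be estimated from a panel with bounded low-rank confounding and an arbitrary treatment pattern. Let $m$ be the number of treated observations, and let $\rho$ be the largest share of them that forms a fully treated block of units and periods. For fixed rank, outcome scale, and noise level, the minimax error is $\rho+m^{-1/2}$, up to logarithmic factors, for every pattern. Uniformly consistent estimation is possible if and only if $\rho\to0$. The results need no strong factors, overlap, or spectral gap, and treatment effects are unrestricted. A new counterfactual estimator attains the bound, even though individual counterfactuals cannot be recovered with root mean squared error of smaller order than $\sqrt\rho$. We also obtain a finite-sample specification test and confidence intervals of nearly optimal length.
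\end{abstract}

\section{Introduction}

Counterfactual estimators are a standard tool for causal inference with time-series cross-sectional data. They fit a model to the untreated observations and use it to predict the missing untreated outcomes. Liu, Wang and Xu (2024) organize fixed effects, interactive fixed effects, and matrix completion methods (Athey et al.\ 2021) around this idea. Their framework allows heterogeneous effects, confounders with a low-rank structure, and treatments that switch on and off. It leaves a basic question open: for a given treatment pattern, how much does low-rank structure reveal about the ATT?

Existing answers add assumptions of three kinds. First, most require factors that are strong enough to be estimated, together with conditions on where the untreated observations lie (Bai and Ng 2021; Xiong and Pelger 2023; Choi and Yuan 2023; Yan and Wainwright 2024; Bordino, Berrett and Klopp 2026). Second, some restrict the treatment effects. Farias, Li and Peng (2021) obtain optimal rates for general patterns, given a lower bound on factor strength and a spectral bound on effect heterogeneity. Armstrong, Weidner and Zeleneev (2022) allow factors of any strength for a constant effect and leave heterogeneous effects to future research. Alexopoulos (2026) adapts their method to the ATT, but assumes the required bound on the imputation error. Third, one can model assignment as random, with overlap and estimable propensity scores (Abadie et al.\ 2024).

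In this paper, we answer the question without these assumptions. Call a set of units and a set of periods, not necessarily consecutive, a \emph{treated block} if each of the units is treated in each of the periods. Let $\rho$ be the share of the $m$ treated observations that lie in the largest such block. A confounder confined to that block has rank one and leaves no trace in the untreated data, so an error of order $\rho$ is unavoidable. Sampling noise contributes $m^{-1/2}$. Our main result is that, up to logarithmic factors, \emph{there is no other obstacle, whatever the pattern}.

The main contribution is the upper bound. It cannot be obtained from an error bound for matrix completion, because the root mean squared error of the imputed outcomes is at least of order $\sqrt\rho$ in the worst case. The imputation errors must be shown to cancel. The usual way to make them cancel is to reweight untreated residuals, but on some patterns with very small $\rho$ no weights reduce the usual bias bound by more than a constant factor. The theory of linear functionals over convex sets (Donoho 1994) does not apply either. On those same patterns, every linear estimator is inconsistent while ours converges at a polynomial rate. A second contribution is an exact criterion, free of logarithms: the ATT can be estimated consistently, uniformly over the model, if and only if $\rho\to0$.

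We also add to work on matrix completion with deterministic patterns. Chatterjee (2020) gives an asymptotic criterion for stable recovery from dense patterns and lists sparse and non-asymptotic versions as open problems. Foucart et al.\ (2019) bound a weighted error through a spectral measure of the pattern. Both concern recovery of the matrix, whereas we study an average of its missing entries.

The proofs borrow several ideas. Minimum distance estimation over a family of tests follows Yatracos (1985), with complexity weights as in Barron, Birg\'e and Massart (1999). Lemma 2 combines outlier removal (Dunagan and Vempala 2004) with covering by common neighborhoods, as in dependent random choice and the container method (Fox and Sudakov 2011; Kleitman and Winston 1982). Lemma 3 is a rank-preserving form of the energy increment argument behind weak regularity and multicalibration (Frieze and Kannan 1999; H\'ebert-Johnson et al.\ 2018). The central new step, Lemma 4, alternates between these two lemmas.

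The results have limits. We maintain strict exogeneity and assume known upper bounds on the rank and size of the confounder. The two bounds match when the noise level is at most a constant multiple of that size bound. The constant grows quickly with the rank, and we show that exponential growth is unavoidable. Finally, we have no efficient algorithm for the estimator, so it serves as a benchmark for what the data can deliver.

\section{An Optimal Counterfactual Estimator}

We describe the model and the estimator and then state the main results. The proofs are in the Supplementary Information (SI).

\subsection{The Framework}

\paragraph{Setup.} There are $N$ units and $T$ periods. The treatment pattern is a fixed, nonzero matrix $D\in\{0,1\}^{N\times T}$. The treated and untreated cells are $\cM=\{(i,t):D_{it}=1\}$ and $\cO=\{(i,t):D_{it}=0\}$. We observe $Y_{it}=Y_{it}(0)+\delta_{it}D_{it}$. The effects $\delta_{it}$ are unrestricted and may be random.

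For matrices, $\ip{\cdot}{\cdot}$ is the entrywise inner product, $\|\cdot\|$ the Frobenius norm, $\|\cdot\|_{\op}$ the operator norm, and $\|\cdot\|_\infty$ the largest absolute entry. For a set $S$ of cells, $1_S$ is its indicator matrix, and $X_S$ is $X$ with the entries outside $S$ set to zero. A \emph{block} is a product $I\times J$ of a set of units and a set of periods. Define
\[
m=|\cM|,\qquad a=\max\{|I||J|:I\times J\subseteq\cM\},\qquad \rho=\frac am,\qquad \ell=1+\lceil\log_2m\rceil .
\]

\begin{assumption}[\emph{Bounded low-rank confounding}]
$Y_{it}(0)=L_{it}+\eps_{it}$, where $L$ belongs to
$\cL=\{L:\operatorname{rank}(L)\le r,\ \|L\|_\infty\le B\}$ for given $r\ge1$ and $B>0$.
\end{assumption}

\begin{assumption}[\emph{Strict exogeneity}]
Given $D$ and $L$, $\E\exp\ip{W}{\eps}\le\exp(\sigma^2\|W\|^2/2)$ for every matrix $W$.
\end{assumption}

Factors may be strong, weak, or absent, and bounded two-way fixed effects count as two of them. Since we condition on $D$ and $L$, assignment may depend on the confounders in any way. The errors may be heteroskedastic and correlated across both units and periods. For example, Assumption 2 holds for centered Gaussian errors whose covariance matrix has eigenvalues at most $\sigma^2$.

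\paragraph{Estimands.} For a nonempty set $S\subseteq\cM$ chosen from $D$ alone, let $ATT_S=|S|^{-1}\sum_{(i,t)\in S}\delta_{it}$. Cohort effects and dynamic effects have this form. Our main target is $ATT=ATT_{\cM}$, whose minimax error is
\[
\Risk(D)=\inf_{\hat\tau}\ \sup\ \big\{\E(\hat\tau-ATT)^2\big\}^{1/2}.
\]
The infimum is over all estimators. The supremum is over all effects, matrices $L$, and error distributions allowed by Assumptions 1 and 2.

\paragraph{Estimation strategy.} A \emph{contrast} is a nonzero matrix supported on $\cO$. A \emph{battery} $\cW$ is a finite list of contrasts $W$ with costs $c(W)\ge1$ such that $\sum_We^{-c(W)}\le1$. It defines the seminorm
\[
\|X\|_{\cW}=\max_{W\in\cW}\frac{|\ip WX|}{\|W\|\sqrt{c(W)}},
\]
which is zero if the list is empty. Each contrast checks whether a weighted average of untreated residuals is close to zero, and its cost corrects for multiple testing. The estimator takes three steps.

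\medskip
\noindent\textbf{Step 1.} Using only $D$, $S$, and $r$, form the battery $\cW$ constructed in the SI.

\noindent\textbf{Step 2.} Fit the untreated observations by choosing $\hat L\in\arg\min_{X\in\cL}\|Y-X\|_{\cW}$.

\noindent\textbf{Step 3.} Report $\widehat{ATT}_S=|S|^{-1}\sum_{(i,t)\in S}(Y_{it}-\hat L_{it})$.
\medskip

\noindent A measurable minimizer exists because $\cL$ is compact. The estimator does not use $\sigma$.

\subsection{Main Results}

Below, $C_r$ is a constant that depends only on $r$.

\begin{proposition}[\emph{Minimax error for every treatment pattern}]
For all $N$, $T$, and $D$,
\[
\max\Big\{B\rho,\ \frac{\sigma}{\sqrt m}\Big\}\ \le\ \Risk(D)\ \le\ C_r\,\ell^4\Big\{(B+\sigma)\rho+\frac{\sigma}{\sqrt m}\Big\},
\]
and $\widehat{ATT}$ satisfies the upper bound. More generally, under Assumptions 1 and 2,
\[
\big\{\E(\widehat{ATT}_S-ATT_S)^2\big\}^{1/2}\le C_r\,\ell^4\Big\{(B+\sigma)\frac a{|S|}+\frac{\sigma}{\sqrt{|S|}}\Big\}.
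\]
\end{proposition}

The logarithmic factor matters when $\rho$ tends to zero very slowly. The next result covers that case.

\begin{proposition}[\emph{Criterion for consistency}]
Under Assumptions 1 and 2,
\[
\big\{\E(\widehat{ATT}-ATT)^2\big\}^{1/2}\le C_r(B+\sigma)\rho^{1/(12r+7)} .
\]
For fixed $r$, $B$, $\sigma$ and any sequence of patterns, a uniformly consistent estimator of the ATT exists if and only if $\rho\to0$.
\end{proposition}

\paragraph{Remark 1: Why the imputation errors cancel.} The error $\Delta=\hat L-L$ has low rank and is nearly orthogonal to every contrast. The proof replaces it by a low-rank proxy, taken from a list of at most $e^c$ matrices, that agrees with $\Delta$ on the few linear functionals needed later. The untreated part of the proxy is itself a contrast of cost $c$, so its sum of squares is $O(\sigma^2c)$. Because treated blocks are small, the proxy is also small on the treated cells once some units and periods are set aside. A small matrix has a proxy from a shorter list, of size $e^{c/2}$. Repeating the argument leaves a proxy of very small norm with nearly the same sum as $\Delta$ over the retained treated cells. We then start again on the cells that were set aside.

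\paragraph{Remark 2: Unbounded fixed effects.} Suppose that $Y_{it}(0)$ also contains unrestricted effects $\alpha_i+\xi_t$, some unit is never treated, and no unit is always treated. Then Proposition 1 holds with an extra factor $\sqrt{\log(eNT)}$ in the upper bounds, for an estimator that also fits these effects. See Section B.2 in the SI.

\section{Diagnostics}

The results give one diagnostic that uses only the treatment pattern and one that uses the outcomes.

\subsection{A Check on the Treatment Pattern}

Computing $a$ exactly is NP-hard (Peeters 2003), but bounds are easy to obtain. Any treated block gives a lower bound. For an upper bound, take any matrix $A$ supported on $\cO$. On a treated block $I\times J$, every entry of $D-A$ equals one, so $\|D-A\|_{\op}\ge\sqrt{|I||J|}$. Hence
\[
a\le\min_A\|D-A\|_{\op}^2,
\]
and the right side is a convex program. This bound can be loose, as the last example in Section 4 shows.

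\subsection{A Specification Test and a Confidence Interval}

Suppose that the bound $\sigma$ is known. Fix $\alpha\in(0,1/2)$, put $z=\sqrt{2\log(8/\alpha)}$, and let
\[
\mathcal C=\{X\in\cL:\|Y-X\|_{\cW}\le\sigma z\}.
\]
Reject the model if $\mathcal C$ is empty. Otherwise, take the smallest interval that contains $\ip{D}{Y-X}/m$ for all $X\in\mathcal C$, and extend it by $\sigma z/\sqrt m$ at each end.

\begin{proposition}[\emph{Finite-sample inference}]
Under Assumptions 1 and 2, with probability at least $1-\alpha$, the model is not rejected and the interval contains the ATT. Its length never exceeds
\[
C_r\ell^4\big\{(B+\sigma z)\rho+\sigma z/\sqrt m\big\}.
\]
Conversely, consider any interval with coverage $1-\alpha$ throughout the model. When $L=0$, $\delta=0$, and the errors are i.i.d.\ $N(0,\sigma^2)$, its expected length is at least $c_\alpha(B\rho+\sigma/\sqrt m)$, where $c_\alpha>0$ depends only on $\alpha$.
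\end{proposition}

\section{Examples}

We apply the results to three kinds of pattern, holding $B$ and $\sigma$ fixed.

\paragraph{Treatment reversals.} Suppose that each unit's treatment is set for terms of at most $s$ periods. Each decision leaves the unit untreated with probability at least $p$, given $L$ and all previous decisions. A block $I\times J$ meets at least $|I||J|/s$ terms, so it is fully treated with probability at most $e^{-p|I||J|/s}$. A union bound over the $2^{N+T}$ blocks gives $a\le2s(N+T)/p$ with probability at least $1-e^{-(N+T)}$. If a fixed share of the cells is treated, the error is therefore at most of order $s/(p\min\{N,T\})$, up to logarithms. For fixed $s$ and $p$ and comparable $N$ and $T$, this is the parametric rate. The assignment probabilities need not be known or estimable.

\paragraph{Staggered adoption.} Let $n_t$ be the number of units that have adopted by period $t$. Then $a=\max_tn_t(T-t+1)$ and $m=\sum_tn_t\le a(1+\log T)$. Thus no staggered design allows a worst-case error below $B/(1+\log T)$. A steady rollout, $n_t=Nt/T$, has $\rho\ge1/2$, so consistency there must come from further assumptions, such as that every factor is visible in the untreated data. An accelerating rollout, $n_t=\lfloor N/(T-t+1)\rfloor$ with $N\ge T$, has $\rho\le2/\log T$. By Proposition 2, it permits consistent estimation under Assumptions 1 and 2 alone.

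\paragraph{A pattern on which weighting fails.} Let $d$ be a large multiple of 8. Index both units and periods by subsets of $\{1,\dots,d\}$, so that $N=T=2^d$. Leave cell $(x,y)$ untreated exactly when $|x\cap y|=d/8$. Frankl and R\"odl (1987) show that two families of subsets with no cross-intersection of this size have sizes whose product is at most $(4-\epsilon)^d$, for a constant $\epsilon>0$. Since $m\ge4^d/2$, we have $\rho\le N^{-c}$ for some $c>0$. Our estimator thus converges at a polynomial rate for every fixed $r$.

Now consider
\[
L^*_{xy}=\frac B2\Big(\frac{|x\cap y|}d-\frac18\Big).
\]
This matrix vanishes on $\cO$ and has $\ip{D}{L^*}=BN^2/16$. It is a convex combination of $d+1$ rank-one matrices bounded by $B$, namely $B1\{j\in x\}1\{j\in y\}$ for $j\le d$ and the constant $-B/8$. This has three consequences.

First, take any estimator that is linear in $Y$, such as the fixed effects counterfactual estimator. When $\delta=-L$ on $\cM$, its bias is linear in $L$ and is at least $B/16$ at $L^*$. Its bias is therefore at least $B/16$ at some rank-one $L\in\cL$.

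Second, $L^*$ has nuclear norm at most $BN$. Hence $\|D-A\|_{\op}\ge N/16\ge\|D\|_{\op}/16$ for all weights $A$ supported on $\cO$. Reweighting residuals thus improves the operator-norm bias bound by a factor of at most 16.

Third, if $r=d+1$, then $\pm L^*\in\cL$ cannot be told apart, and $\Risk(D)\ge B/16$. The constant $C_r$ in Proposition 1 must therefore grow at least exponentially in $r$.

\section{Conclusion}

Under bounded low-rank confounding, the largest treated block and the number of treated observations determine how well the ATT can be estimated. Table 1 compares this result with three earlier approaches.

\begin{table}[h]
\centering\small
\caption{Comparison of Guarantees}
\begin{tabular}{lcccc}\hline\hline
 & BN & FLP & AWZ & This paper\\ \hline
Unrestricted effect heterogeneity & x & & & x\\
Factors of any strength & & & x & x\\
No never-treated units required & & x & x & x\\
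Nearly matching bounds for every pattern & & & & x\\
Practical algorithm & x & x & x & \\ \hline
\end{tabular}

\smallskip
{\footnotesize\textbf{Note:} BN is Bai and Ng (2021), FLP is Farias, Li and Peng (2021), and AWZ is Armstrong, Weidner and Zeleneev (2022).}
\end{table}

For applied work, the results suggest the following.
\begin{itemize}\itemsep0em
\item Look for large treated blocks before examining the outcomes.
\item If $\rho$ is large, state the assumption that excludes a confounder confined to such a block. No test on the untreated observations can exclude it.
\item If the design can be chosen, break up large blocks. Adding never-treated units changes neither $\rho$ nor $m$.
\end{itemize}
It remains open which patterns allow the optimal rate in polynomial time, whether the logarithms can be removed, and what the exact rate is for a general subset $S$ or when $B$ is much smaller than $\sigma$.

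\appendix
\bigskip
\begin{center}{\Large\bf Supplementary Information}\end{center}

\section{Construction of the Battery}

Fix an integer $k\ge1$; we will use $k=2r$. The letter $C$ denotes constants that depend only on $k$ and may change from line to line.

In this section we delete all units and periods that contain no treated cell. This leaves $a$ and $m$ unchanged and gives $N,T\le m$. A battery for the smaller panel is also one for the original panel, so Lemmas 5 and 6 hold there too. We use repeatedly that restriction to a block does not increase rank, and that
\begin{equation}\label{dual}
|\ip WX|\le\|W\|_{\op}\sqrt{\operatorname{rank}(X)}\,\|X\| .
\end{equation}

\subsection{Noise, Trimming, and Compression}

\begin{lemma}[\emph{Noise}]
Under Assumption 2, every battery satisfies $\Pr(\|\eps\|_{\cW}>\sigma z)\le2e^{1-z^2/2}$ for $z\ge0$, and $\E\|\eps\|_{\cW}^2\le6\sigma^2$.
\end{lemma}

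\begin{proof}
The tail bound is trivial for $z^2<2$. For $z^2\ge2$, a union bound and $c(W)\ge1$ bound the probability by
\[
\sum_W2e^{-z^2c(W)/2}\le2e^{1-z^2/2}\sum_We^{-c(W)}\le2e^{1-z^2/2}.
\]
The second claim follows from $\int_0^\infty\min\{1,2e^{1-u/2}\}\,du=4+2\log2<6$.
\end{proof}

Let $h\ge1$ be an integer. For a set $F$ of exactly $h$ periods, let $\Gamma(F)$ be the set of units treated in every period of $F$. Since $\Gamma(F)\times F$ is a treated block, $|\Gamma(F)|\le a/h$. Put $H=6\lceil17\sqrt k\rceil^k$. An \emph{$h$-trim} is a pair $(I,J)$ in which $I$ is a union of at most $H$ such sets $\Gamma(F)$ and $J$ is a set of at most $Hh$ periods. It \emph{retains} the block $I^c\times J^c$. A trim is specified by $2Hh$ period labels or blanks, so there are at most $(m+1)^{2Hh}$ of them.

\begin{lemma}[\emph{Trimming}]
For every $X$ of rank at most $k$, some $h$-trim retains a block $R$ with
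\[
\|X_R\|^2\le64h\,\|X_{\cO}\|^2+\tfrac1{32}\|X\|^2 .
\]
\end{lemma}

\begin{proof}
By the singular value decomposition, $X_{it}=u_i'v_t$ with $u_i,v_t\in\mathbb R^k$, $\sum_tv_tv_t'\preceq\mathrm{Id}$, and $\sum_i\|u_i\|^2=\|X\|^2$. Let $\gamma=1/64$.

\emph{Choosing $J$.} Start with $J=\emptyset$, and write $G=\gamma\,\mathrm{Id}+\sum_{t\notin J}v_tv_t'$. While some $t\notin J$ has $v_t'G^{-1}v_t>1/(8h)$, add it to $J$. This multiplies $\det G$ by $1-v_t'G^{-1}v_t<e^{-1/(8h)}$. The determinant stays between $\gamma^k$ and $(1+\gamma)^k$, so the process stops with $|J|\le8hk\log65\le Hh$.

For the final $G$, put $f_t=G^{-1/2}v_t$ and $x_i=G^{1/2}u_i$. Then $X_{it}=x_i'f_t$, $\sum_{t\notin J}f_tf_t'\preceq\mathrm{Id}$, and $\|f_t\|^2\le1/(8h)$ for $t\notin J$. Define
\[
e_i=\sum_{t\notin J}X_{it}^2,\qquad o_i=\sum_{t:(i,t)\in\cO}X_{it}^2 ,
\]
so that $\|x_i\|^2=\gamma\|u_i\|^2+e_i$. Call unit $i$ \emph{bad} if $e_i>\gamma\|u_i\|^2$ and $e_i>64h\,o_i$. The other units satisfy
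\begin{equation}\label{good}
\sum_{i\text{ not bad}}e_i\le64h\|X_{\cO}\|^2+\tfrac1{64}\|X\|^2 .
\end{equation}

\emph{Choosing $I$.} Let $\nu=1/(8\sqrt k)$. Take a $\nu$-net of the unit sphere with at most $(1+2/\nu)^k\le H/6$ points. Assign each bad unit $i$ to a net point within $\nu$ of $y_i=x_i/\|x_i\|$.

Fix a net point $y$ to which some bad unit $i$ is assigned. Since $\sum_{t\notin J}(y_i'f_t)^2=e_i/\|x_i\|^2\ge1/2$, the triangle inequality gives
\[
\sum_{t\notin J}(y'f_t)^2\ge(2^{-1/2}-1/8)^2\ge5/16 .
\]
Give period $t$ the weight $(y'f_t)^2$, and let $K_y=\{t\notin J:|y'f_t|\ge2\nu\|f_t\|\}$. The periods outside $J\cup K_y$ have total weight at most $4\nu^2k=1/16$, so $K_y$ has weight at least $1/4$. Each of its periods has weight at most $1/(8h)$. We can therefore greedily form $h$ disjoint subsets of $K_y$, each with weight in $[1/(8h),1/(4h))$.

Draw one period from each subset, with probability proportional to weight. This gives a random set $F$ of $h$ distinct periods. For any bad unit $i$ assigned to $y$ and any $t\in K_y$, we have $|y_i'f_t|\ge|y'f_t|/2$. Hence
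\[
\Pr\{i\notin\Gamma(F)\}\le8h\sum_{t\in K_y:\,(i,t)\in\cO}(y'f_t)^2\le\frac{32h\,o_i}{\|x_i\|^2}\le\frac{32h\,o_i}{e_i}<\frac12 .
\]
Make six independent draws of $F$ for each such $y$, and let $I$ be the union of the sets $\Gamma(F)$. Each bad unit lies outside $I$ with probability at most $1/64$. For some outcome of the draws, the sum of $e_i$ over bad units outside $I$ is thus at most $\|X\|^2/64$. Adding \eqref{good} completes the proof.
\end{proof}

The next lemma replaces a low-rank matrix by one from a short list. The replacement keeps the rank bound and is accurate on functionals that may depend on the replacement itself.

\begin{lemma}[\emph{Compression}]
Let $q\ge1$ and $0<\eta^2\le E$. Assign to each $X$ of rank at most $k$, in any way, a list $w(X)$ of at most $q$ matrices of norm at most one. There is a set $\cX$ of matrices of rank at most $k$ and norm at most $2\sqrt E$, with
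\[
\log|\cX|\le C\ell\,\frac E{\eta^2}\,\log\frac{2mqE}{\eta^2},
\]
that has the following property. For every $Z$ of rank at most $k$ with $\|Z\|^2\le E$, some $X\in\cX$ satisfies $|\ip W{Z-X}|\le\eta$ for all $W\in w(X)$.
\end{lemma}

\begin{proof}
By rescaling, assume $\eta=1$. Fix one singular value decomposition for every matrix. We give a procedure that produces $X$ from $Z$ and then count its possible outputs.

\emph{The state.} Write $Z=UV'$, where $U$ and $V$ have $k$ columns and operator norms at most $E^{1/4}$. The procedure keeps orthonormal systems in $\mathbb R^N$ and $\mathbb R^T$, both initially empty. Let $P$ and $Q$ be the projections onto their spans. For each vector $e$ in the first system, record the $k$ entries of $e'U$, rounded to multiples of $1/(5E^{1/4}\sqrt{mk})$. Let $\bar U=\sum_ee\,[e'U]$, where brackets denote the rounded row vector. Define $\bar V$ in the same way from the second system, and put $X=\bar U\bar V'$.

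The matrix $X$ has rank at most $k$. Both $\|\bar U-PU\|$ and $\|\bar V-QV\|$ are at most $1/(5E^{1/4})$, so
\[
\|X-PZQ\|\le\tfrac15+\tfrac15+\tfrac1{25}<\tfrac12 .
\]
In particular, $\|X\|\le2\sqrt E$.

\emph{One round.} If $X$ has the required property, stop. Otherwise some $W\in w(X)$ has $|\ip W{Z-PZQ}|>1/2$. Let $s_1\ge s_2\ge\cdots$ be its singular values. Split $W=\sum_{b\ge0}W_b$, where $W_b$ contains the singular components with indices in $[2^b,2^{b+1})$. There are at most $\ell$ terms. Monotonicity of the $s_j$ gives $\sum_b2^b\|W_b\|_{\op}^2\le2\sum_js_j^2\le2$. By Cauchy--Schwarz,
\begin{equation}\label{cs}
\sum_b2^{b/2}\|W_b\|_{\op}\le\sqrt{2\ell}.
\end{equation}

Let $P_b$ and $Q_b$ be the projections obtained by adjoining the left and right singular vectors of $W_b$ to the two systems. Put $g_b=\|P_bZQ_b-PZQ\|$. Since $W_b=P_bW_bQ_b$, inequality \eqref{dual} gives
\[
\tfrac12<\sum_b|\ip{W_b}{P_bZQ_b-PZQ}|\le\sqrt{2k}\sum_b\|W_b\|_{\op}\,g_b .
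\]
By \eqref{cs}, some $b$ has $g_b^2\ge2^b/(16k\ell)$. Adjoin the singular vectors of this $W_b$ by Gram--Schmidt. Record the position of $W$ in $w(X)$, the index $b$, and the at most $2k\cdot2^b$ new rounded entries. Then update $X$.

\emph{Counting.} The maps $Z\mapsto PZQ$ are nested orthogonal projections, so the round increases $\|PZQ\|^2$ by exactly $g_b^2$. This quantity never exceeds $E$. The procedure therefore stops, and the sum of $2^b$ over all rounds is at most $16k\ell E$. The full record has at most $16k(2k+2)\ell E$ symbols, from an alphabet of size at most $q+\ell+10\sqrt{mkE}+3$.

The record determines the output without reference to $Z$. Indeed, the current $X$ determines $w(X)$, the next two symbols determine the new orthonormal vectors, and the rounded entries determine the next $X$. Let $\cX$ be the set of outputs as $Z$ varies. Counting records gives the bound.
\end{proof}

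\subsection{Bounding the Sum of the Imputation Errors}

\begin{lemma}[\emph{One scale}]
Let $1\le h\le2^\ell$ be an integer and $\omega$ a nonzero matrix. There are a battery $\cW$, with all costs at least $h\ell^2$, and a family of at most $\exp(Ch\ell^2)$ pairs $(I,J)$ with the following properties.
\begin{enumerate}\itemsep0em
\item[(i)] Each pair has $|I|\le C\ell a/h$ and $|J|\le C\ell h$. If $h>a$, then $I=\emptyset$.
\item[(ii)] If $\Delta$ has rank at most $k$, $\|\Delta\|_{\cW}\le1$, and $\|\Delta\|_\infty\le m$, then for some pair the block $R=I^c\times J^c$ satisfies
\[
|\ip{\omega_R}\Delta|\le C\ell^2\big(\sqrt h\,\|\omega\|+h\|\omega\|_{\op}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa\ge1$ be a constant depending only on $k$, to be chosen below. Set
\[
p=4\ell,\qquad\eta^2=\kappa h\ell^2,\qquad c_j=2^jp^2\eta^2,\qquad E_j=1024\,hc_j\qquad(0\le j\le p).
\]
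Let $\cR_j$ consist of the intersections of $p-j$ blocks retained by $h$-trims. Thus $\cR_p$ contains only the whole panel, and $\log|\cR_j|\le Ch\ell^2$. The pairs in the statement are the componentwise unions of $p$ trims. They satisfy (i), there are at most $\exp(Ch\ell^2)$ of them, and the blocks they retain form $\cR_0$.

\emph{Constructing the lists.} We work upward from $j=0$. For every $R\in\cR_j$ and every $Z$ of rank at most $k$ with $\|Z\|^2\le E_j$, we define a list $w_j(R,Z)$. It has at most $j+1$ matrices, each supported on $R$ and of norm at most one. Let $w_0(R,Z)$ consist of $\omega_R/\|\omega\|$.

Suppose $w_{j-1}$ is defined, and fix $R\in\cR_j$. For each $X$ of rank at most $k$, apply Lemma 2 to $X_R$ and intersect the retained block with $R$. This fixes a block $R^-\in\cR_{j-1}$, contained in $R$ and depending only on $j$, $R$, and $X$, such that
\begin{equation}\label{trim}
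\|X_{R^-}\|^2\le64h\|X_{R\cap\cO}\|^2+\tfrac1{32}\|X\|^2 .
\end{equation}
Let the list $\tilde w_j(R,X)$ contain
\begin{itemize}\itemsep0em
\item the matrix $X_{R\cap\cO}/\|X_{R\cap\cO}\|$, if $X_{R\cap\cO}\ne0$;
\item all members of $w_{j-1}(R^-,X_{R^-})$, if $\|X_{R^-}\|^2\le E_{j-1}$.
\end{itemize}
Apply Lemma 3 to $\tilde w_j(R,\cdot)$ with parameters $E_j$ and $\eta$, obtaining a set $\cX_{j,R}$. For each admissible $Z$, fix a matrix $X\in\cX_{j,R}$ supplied by that lemma and call it the \emph{proxy} of $Z$. Define $w_j(R,Z)=\tilde w_j(R,X)$.

\emph{The battery.} For $1\le j\le p$, $R\in\cR_j$, and $X\in\cX_{j,R}$, include $X_{R\cap\cO}$ with cost $c_j$ whenever it is nonzero. We must check the condition on the costs. The ratio $E_j/\eta^2=1024\,h2^jp^2$ does not depend on $\kappa$, and its logarithm is at most $C\ell$. Lemma 3 therefore gives
\[
\log|\cX_{j,R}|\le C\ell^2\,\frac{1024\,hc_j}{\kappa h\ell^2}\le\frac{c_j}3
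\]
for $\kappa$ large enough. Enlarging $\kappa$ also ensures $\log|\cR_j|\le c_j/3$ and $\log p\le c_j/3$. Then $\sum_We^{-c(W)}\le\sum_{j=1}^pe^{-c_j/3}\le1$. Nothing so far depends on $\Delta$.

\emph{The descent.} Let $\Delta$ be as in (ii). We show, downward from $j=p$, that there are $R\in\cR_j$ and $Z$ of rank at most $k$ with
\begin{equation}\label{inv}
\|Z\|^2\le E_j,\qquad|\ip W{\Delta-Z}|\le(p-j)\eta\quad\text{for all }W\in w_j(R,Z).
\end{equation}
For $j=p$, take $Z=\Delta$. This is allowed because $\|\Delta\|^2\le m^4\le E_p$.

Suppose \eqref{inv} holds for some $j\ge1$, and let $X$ be the proxy of $Z$. By the triangle inequality,
\begin{equation}\label{prox}
|\ip W{\Delta-X}|\le(p-j+1)\eta\quad\text{for all }W\in\tilde w_j(R,X).
\end{equation}
If $X_{R\cap\cO}\ne0$, take $W=X_{R\cap\cO}/\|X_{R\cap\cO}\|$. This is a normalized contrast of cost $c_j$, so $|\ip W\Delta|\le\sqrt{c_j}$. Hence
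\[
\|X_{R\cap\cO}\|=\ip WX\le\sqrt{c_j}+p\eta\le2\sqrt{c_j}.
\]
The bound is trivial if $X_{R\cap\cO}=0$. Using \eqref{trim} and $\|X\|^2\le4E_j$, we obtain
\[
\|X_{R^-}\|^2\le256\,hc_j+E_j/8\le E_j/2=E_{j-1}.
\]
It follows that $\tilde w_j(R,X)$ contains $w_{j-1}(R^-,X_{R^-})$. The members of the latter list are supported on $R^-$, where $X$ and $X_{R^-}$ agree. So \eqref{prox} gives \eqref{inv} at level $j-1$ for the pair $(R^-,X_{R^-})$.

At level zero, \eqref{inv} and \eqref{dual} yield
\[
|\ip{\omega_R}\Delta|\le p\eta\|\omega\|+|\ip\omega{Z_R}|\le p\eta\|\omega\|+\sqrt{kE_0}\,\|\omega\|_{\op}.
\]
Since $p\eta\le C\ell^2\sqrt h$ and $\sqrt{E_0}=32\sqrt h\,p\eta\le C\ell^2h$, this proves (ii).
\end{proof}

\begin{lemma}[\emph{Main inequality}]
For every nonempty $S\subseteq\cM$, there is a battery $\cW$ such that every $\Delta$ of rank at most $k$ satisfies
\[
|\ip{1_S}\Delta|\le C\ell^4\Big\{\big(a+\sqrt{|S|}\big)\|\Delta\|_{\cW}+a\|\Delta\|_\infty\Big\}.
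\]
\end{lemma}

\begin{proof}
We remove cells from $S_1=S$ in stages $s=1,\dots,\ell$, stopping if none remain. At an odd stage, apply Lemma 4 with $h=2^s$ and $\omega=1_{S_s}$. A pair $(I,J)$ from that lemma splits $S_s$ into three parts:
\begin{itemize}\itemsep0em
\item the cells in $R=I^c\times J^c$;
\item the cells whose period lies in $J$;
\item the remainder, $S_{s+1}=S_s\cap(I\times J^c)$.
\end{itemize}
At an even stage, do the same with units and periods exchanged, which leaves $a$ unchanged. Since $2^\ell>a$, the set $S_{\ell+1}$ is empty.

\emph{The battery.} Let $\cS_s$ be the family of sets $S_s$ that can arise from some choice of the earlier pairs. Then $\log|\cS_s|\le\sum_{u<s}C2^u\ell^2\le C2^s\ell^2$. Merge the batteries from Lemma 4 for all $s$ and all nonempty members of $\cS_s$, adding $\log(\ell|\cS_s|)$ to each cost at stage $s$. The result is a battery $\cW$. The original costs were at least $2^s\ell^2$, so each has grown by at most a constant factor. Every component seminorm is therefore at most $C_0\|\cdot\|_{\cW}$, where $C_0$ depends only on $k$.

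Given $\Delta\ne0$, rescale it so that
\begin{equation}\label{norm}
C_0\|\Delta\|_{\cW}+\|\Delta\|_\infty/m=1 .
\end{equation}
Part (ii) of Lemma 4 then applies at every stage, and we use the pair it supplies.

\emph{The size of $S_s$.} There is a constant $C_1$ such that every row and column of $S_s$ has at most $d_s=C_1\ell a/2^s$ cells. For $s\le2$, this holds because the treated cells in one row or column form a treated block. For $s\ge3$, the two preceding stages confine $S_s$ to at most $d_s$ units and at most $d_s$ periods.

The operator norm of a nonnegative matrix is at most its largest row or column sum, so $\|\omega\|_{\op}\le d_s$. Moreover, $\|\omega\|\le\sqrt{|S|}$ for $s\le2$, and $\|\omega\|\le d_s$ for $s\ge3$.

\emph{Summing.} At each stage $hd_s=C_1\ell a$. By Lemma 4, the sum of $\Delta$ over the first part is at most $C\ell^2(\ell a+\sqrt{|S|})$ in absolute value. The second part has at most $|J|d_s\le C\ell^2a$ cells. Adding over the $\ell$ stages gives
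\[
|\ip{1_S}\Delta|\le C\ell^4\big(a+\sqrt{|S|}\big)+C\ell^3a\|\Delta\|_\infty .
\]
Multiply the first term by the left side of \eqref{norm}, and use $(a+\sqrt{|S|})/m\le2\le2a$. This gives the stated inequality, which is invariant under rescaling.
\end{proof}

\subsection{A Bound without Logarithms}

The random selection in the next proof is a standard device for sparse graphs; see, for example, Alon (1986).

\begin{lemma}
There is a battery $\cW$ such that every $\Delta$ of rank at most $k$ satisfies
\[
\frac1m\sum_{(i,t)\in\cM}|\Delta_{it}|\le C\rho^{1/(6k+7)}\big(\|\Delta\|_{\cW}+\|\Delta\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Call units and periods \emph{vertices}. Let $g(v)$ be the number of treated cells at vertex $v$, and order all vertices so that $g$ is nonincreasing. For each $j$ and each block $R$ formed from a subset of the first $j$ vertices, include $1_{R\cap\cO}$ with cost $2j$ whenever it is nonzero. This is a battery because $\sum_{j\ge1}2^je^{-2j}<1$.

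Rescale $\Delta\ne0$ so that $\|\Delta\|_{\cW}+\|\Delta\|_\infty=1$. Among square submatrices of size $\operatorname{rank}(\Delta)$, choose one with the largest absolute determinant. By Cramer's rule, each row of $\Delta$ is a combination of the corresponding rows with coefficients in $[-1,1]$. Thus $\Delta_{it}=u_i'v_t$ with $u_i,v_t\in[-1,1]^k$.

Let $\theta=\rho^{1/(6k+7)}$, and cut $[-1,1]^k$ into cubes of side at most $\theta/(2k)$. This partitions the panel into at most $(5k/\theta)^{2k}$ blocks, on each of which $\Delta$ varies by at most $\theta$. Fix one such block $R$ that contains $n>0$ treated cells and an entry with $|\Delta_{it}|>2\theta$. Throughout $R$, the matrix $\Delta$ has constant sign and $|\Delta_{it}|\ge\theta$. We bound $n$.

Let $o_j$ count the untreated cells of $R$ whose unit and period are both among the first $j$ vertices. The battery gives $\theta o_j\le\sqrt{2j\,o_j}$, so $o_j\le2j/\theta^2$. Charge each untreated cell of $R$ to the later of its two vertices, and let $\phi(v)$ be the number charged to $v$. The partial sums of $\phi$ are the $o_j$. Since $g$ is nonincreasing, summation by parts gives
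\[
\sum_{(i,t)\in R\cap\cM}\{\phi(i)+\phi(t)\}\le\sum_vg(v)\phi(v)\le\frac2{\theta^2}\sum_vg(v)=\frac{4m}{\theta^2}.
\]
Hence at least $n/2$ treated cells of $R$ have $\phi(i)+\phi(t)\le K$, where $K=8m/(\theta^2n)$.

Mark each vertex of $R$ independently with probability $1/(2K)$. Keep a marked vertex unless an untreated cell joins it to an earlier marked vertex. The kept vertices form a treated block. Each of the cells just identified lies in this block with probability at least $(2K)^{-2}/2$. Therefore
\[
a\ge\frac n{16K^2}=\frac{\theta^4n^3}{1024\,m^2},\qquad\text{so}\qquad\frac nm\le11\rho^{1/3}\theta^{-4/3}.
\]
Summing over blocks, the average of $|\Delta_{it}|$ on $\cM$ is at most $2\theta+C\rho^{1/3}\theta^{-2k-4/3}\le C\theta$.
\end{proof}

The battery in Step 1 of the estimator merges those of Lemmas 5 and 6, with $k=2r$ and with $\log2$ added to every cost. This at most doubles each cost, so both lemmas hold for the merged battery.

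\section{Proofs of the Propositions}

\subsection{Minimax Error, Consistency, and Inference}

\begin{proof}[Proof of Proposition 1]
\emph{Upper bound.} Let $\Delta=\hat L-L$. It has rank at most $2r$, and $\|\Delta\|_\infty\le2B$. Contrasts are supported on $\cO$, where $Y-L=\eps$. By the definition of $\hat L$,
\[
\|\Delta\|_{\cW}\le\|Y-\hat L\|_{\cW}+\|Y-L\|_{\cW}\le2\|\eps\|_{\cW}.
\]
The estimation error is
\begin{equation}\label{err}
\widehat{ATT}_S-ATT_S=\frac{\ip{1_S}\eps-\ip{1_S}\Delta}{|S|}.
\end{equation}
Assumption 2 gives $\E\ip{1_S}\eps^2\le\sigma^2|S|$. Lemmas 1 and 5 bound the second term.

\emph{Lower bound.} Take i.i.d.\ $N(0,\sigma^2)$ errors, and let $R$ be a treated block with $a$ cells. Consider the two models
\begin{equation}\label{two}
L=\pm B1_R,\qquad\delta=\mp B1_R .
\end{equation}
Both give $Y=\eps$, but their ATTs are $\mp B\rho$. Hence $\Risk(D)\ge B\rho$. The same pair shows that any imputation has root mean squared error at least $B\sqrt\rho$ over the treated cells under one of the two models.

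Next take $L=0$ and a constant effect $\tau\in\mathbb R$. The problem becomes that of estimating a normal mean from $m$ observations, whose minimax root mean squared error is $\sigma/\sqrt m$.
\end{proof}

\begin{proof}[Proof of Proposition 2]
Apply Lemmas 1 and 6 to \eqref{err} with $S=\cM$, and note that $m^{-1/2}\le\rho^{1/2}$. This gives the bound, and hence uniform consistency when $\rho\to0$. Conversely, under one of the two models in \eqref{two}, any estimator errs by at least $B\rho$ with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Proposition 3]
By Lemma 1 and Assumption 2, the inequalities $\|\eps\|_{\cW}\le\sigma z$ and $|\ip D\eps|\le\sigma z\sqrt m$ both hold except with probability at most $(2e+2)e^{-z^2/2}<\alpha$. When they hold, $L\in\mathcal C$, and $ATT=\ip D{Y-L-\eps}/m$ lies in the interval. Two members of $\mathcal C$ differ by a matrix $\Delta$ of rank at most $2r$ with $\|\Delta\|_{\cW}\le2\sigma z$ and $\|\Delta\|_\infty\le2B$. Lemma 5 then bounds the length.

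For the converse, let $P_0$ be the distribution of $Y$ when $L=0$, $\delta=0$, and the errors are i.i.d.\ normal. Both models in \eqref{two} generate $P_0$. Under $P_0$, a valid interval therefore contains both $B\rho$ and $-B\rho$ with probability at least $1-2\alpha$. The constant effect $\tau=(1-2\alpha)\sigma/\sqrt m$ generates a distribution within total variation $(1-2\alpha)/2$ of $P_0$, by Pinsker's inequality. So under $P_0$ the interval contains both $0$ and $\tau$ with probability at least $(1-2\alpha)/2$. These two facts give the bound on expected length.
\end{proof}

\subsection{Unbounded Fixed Effects}

To prove Remark 2, take the battery of Lemma 5 with $k=2r+2$. Merge it with the indicators of single untreated cells, each with cost $\log(eNT)$, adding $\log2$ to all costs. In Step 2, minimize over sums of a matrix in $\cL$ and an arbitrary additive matrix $(\alpha_i+\xi_t)$. The minimum is attained because this set is a compact set plus a subspace.

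The error $\Delta$ has rank at most $2r+2$, and $\|\Delta\|_{\cW}\le2\|\eps\|_{\cW}$ as before. Write $\Delta=A+\Delta^0$, with $A$ additive and $\|\Delta^0\|_\infty\le2B$. On $\cO$, the single-cell contrasts give $|A_{it}|\le2B+C\sqrt{\log(eNT)}\,\|\Delta\|_{\cW}$.

Let $i_0$ be a never-treated unit, and let $s$ be a period in which unit $i$ is untreated. Then $A_{it}=A_{is}-A_{i_0s}+A_{i_0t}$, and all three cells on the right are untreated. Hence
\[
\|\Delta\|_\infty\le8B+C\sqrt{\log(eNT)}\,\|\Delta\|_{\cW}.
\]
Lemmas 1 and 5 applied to \eqref{err} give the upper bounds. The lower bound still holds because the model has been enlarged. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Abadie, A., A. Agarwal, R. Dwivedi and A. Shah. 2024. ``Doubly Robust Inference in Causal Latent Factor Models.'' arXiv:2402.11652.
\item Alexopoulos, A. 2026. ``Bias-Robust Causal Inference for Panel Data.'' arXiv:2608.09837.
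\item Alon, N. 1986. ``Covering Graphs by the Minimum Number of Equivalence Relations.'' \emph{Combinatorica} 6.
\item Armstrong, T. B., M. Weidner and A. Zeleneev. 2022. ``Robust Estimation and Inference in Panels with Interactive Fixed Effects.'' arXiv:2210.06639, revised May 2025.
\item Athey, S., M. Bayati, N. Doudchenko, G. Imbens and K. Khosravi. 2021. ``Matrix Completion Methods for Causal Panel Data Models.'' \emph{Journal of the American Statistical Association} 116.
\item Bai, J. and S. Ng. 2021. ``Matrix Completion, Counterfactuals, and Factor Analysis of Missing Data.'' \emph{Journal of the American Statistical Association} 116.
\item Barron, A., L. Birg\'e and P. Massart. 1999. ``Risk Bounds for Model Selection via Penalization.'' \emph{Probability Theory and Related Fields} 113.
\item Bordino, A., T. B. Berrett and O. Klopp. 2026. ``Estimation of Linear Functionals in Multilayer Panels under Staggered Adoption.'' arXiv:2607.06330.
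\item Chatterjee, S. 2020. ``A Deterministic Theory of Low Rank Matrix Completion.'' \emph{IEEE Transactions on Information Theory} 66.
\item Choi, J. and M. Yuan. 2023. ``Matrix Completion When Missing Is Not at Random and Its Applications in Causal Panel Data Models.'' arXiv:2308.02364.
\item Donoho, D. L. 1994. ``Statistical Estimation and Optimal Recovery.'' \emph{Annals of Statistics} 22.
\item Dunagan, J. and S. Vempala. 2004. ``Optimal Outlier Removal in High-Dimensional Spaces.'' \emph{Journal of Computer and System Sciences} 68.
\item Farias, V. F., A. A. Li and T. Peng. 2021. ``Learning Treatment Effects in Panels with General Intervention Patterns.'' arXiv:2106.02780.
\item Foucart, S., D. Needell, R. Pathak, Y. Plan and M. Wootters. 2019. ``Weighted Matrix Completion from Non-Random, Non-Uniform Sampling Patterns.'' arXiv:1910.13986.
\item Fox, J. and B. Sudakov. 2011. ``Dependent Random Choice.'' \emph{Random Structures \& Algorithms} 38.
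\item Frankl, P. and V. R\"odl. 1987. ``Forbidden Intersections.'' \emph{Transactions of the American Mathematical Society} 300.
\item Frieze, A. and R. Kannan. 1999. ``Quick Approximation to Matrices and Applications.'' \emph{Combinatorica} 19.
\item H\'ebert-Johnson, \'U., M. P. Kim, O. Reingold and G. N. Rothblum. 2018. ``Multicalibration: Calibration for the (Computationally-Identifiable) Masses.'' \emph{Proceedings of ICML}.
\item Kleitman, D. J. and K. J. Winston. 1982. ``On the Number of Graphs without 4-Cycles.'' \emph{Discrete Mathematics} 41.
\item Liu, L., Y. Wang and Y. Xu. 2024. ``A Practical Guide to Counterfactual Estimators for Causal Inference with Time-Series Cross-Sectional Data.'' \emph{American Journal of Political Science} 68. arXiv:2107.00856.
\item Peeters, R. 2003. ``The Maximum Edge Biclique Problem Is NP-Complete.'' \emph{Discrete Applied Mathematics} 131.
\item Xiong, R. and M. Pelger. 2023. ``Large Dimensional Latent Factor Modeling with Missing Observations and Applications to Causal Inference.'' \emph{Journal of Econometrics} 233.
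\item Yan, Y. and M. J. Wainwright. 2024. ``Entrywise Inference for Missing Panel Data: A Simple and Instance-Optimal Approach.'' arXiv:2401.13665.
\item Yatracos, Y. G. 1985. ``Rates of Convergence of Minimum Distance Estimators and Kolmogorov's Entropy.'' \emph{Annals of Statistics} 13.
\end{list}

\end{document}
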